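\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\operatorname{M}}_{0,n}}
\newcommand{\Mo}{\operatorname{M}_{0,n}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\topp}{\mathrm{top}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bun}{Bun}

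\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Duality of conformal blocks at every level]{Duality of conformal blocks below the critical level and outside type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical level duality of Belkale, Gibney and Mukhopadhyay is extended to all levels. Every bundle of type A conformal blocks on $\Mbar$ has a complementary partner built from the transposed weights, and over smooth curves the partner consists of conformal blocks for an affine vertex algebra cut out by one explicit singular vector. A duality of the same shape at the theta level gives identities of conformal blocks divisors for every simple Lie algebra.
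\end{abstract}

\maketitle

\section{Introduction}

Let $\frg$ be a simple complex Lie algebra, and let $\vl=(\lambda_1,\dots,\lambda_n)$ be dominant weights of level at most $\ell$. The bundle of conformal blocks $\bV_{\frg,\vl,\ell}$ on $\Mbar$ is a quotient of the trivial bundle $\bA_{\frg,\vl}$, whose fibre is the space of coinvariants
$$A_{\frg,\vl}=V(\vl)/\frg V(\vl),\qquad V(\vl)=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}.$$
Dualizing gives a second globally generated bundle $\bA^*_{\frg,\vl}/\bV^*_{\frg,\vl,\ell}$, which we call the \emph{complement}. A bundle and its complement have the same first Chern class $\bD_{\frg,\vl,\ell}$, and they define Grassmann dual morphisms from $\Mbar$.

Belkale, Gibney and Mukhopadhyay identified the complement in type A at one level, following Fakhruddin's work on $\sL_2$ \cite{Fakh}. Represent the weights of $\sL_{r+1}$ by Young diagrams with at most $r$ rows, and define the \emph{critical level} $c$ by $\sum|\lambda_i|=(r+1)(c+1)$. The complement is zero for $\ell>c$, and their main theorem \cite[Theorem 1.8]{BGM} is the isomorphism
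\begin{equation}\label{old}
\bA^*_{\sL_{r+1},\vl}\big/\bV^*_{\sL_{r+1},\vl,\ell}\ \cong\ \bV_{\sL_{\ell+1},\vl^T,r}\qquad\text{for }\ell=c .
\end{equation}
Critical level bundles have since been studied in connection with nonvanishing \cite{BGMB}, higher Chern classes \cite{GM} and Gromov--Witten divisors \cite{CGH}; see also the survey \cite[Section 3.3]{BF}. To our knowledge, \eqref{old} has not been extended to lower levels or to other Lie algebras.

Here we remove the hypothesis $\ell=c$. At every level $\ell\le c$, the complement is an explicit quotient of the $\sL_{c+1}$-coinvariants of the transposed weights, on all of $\Mbar$ (Theorem \ref{main}). Over $\Mo$ this quotient is a bundle of conformal blocks for $\sL_{c+1}$ at level $r+\ell-c$. That level may be zero or negative, and the integrable vacuum module is replaced by a larger quotient of the universal one (Theorem \ref{vertex}).

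We also prove a form of \eqref{old} for every simple Lie algebra. It holds on $\Mbar$ at the theta level, and identifies each theta level divisor with a multiple of a level one divisor of type A (Theorem \ref{theta}). Over smooth curves it belongs to a family of isomorphisms indexed by Schubert data (Theorem \ref{levi}).

\subsection{Definitions and statements of the results}

\subsubsection{Notation}
Let $\theta$ be the highest root of $\frg$, with $(\theta,\theta)=2$, and let $P_\ell(\frg)$ be the set of dominant weights with $(\lambda,\theta)\le\ell$. If $f$ is a function on a curve which is regular at the marked points $p_1,\dots,p_n$, then $X\otimes f$ acts on an $n$-fold tensor product by $\sum_i f(p_i)X^{(i)}$.

For a Young diagram $\lambda$, we write $\lambda^{(j)}$ for the length of its $j$th row, $|\lambda|$ for its size, $\lambda^T$ for its transpose and $S_\lambda$ for its Schur functor. For a vector space $U$ we put $U(\vl^T)=\bigotimes_i S_{\lambda_i^T}U$.

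In type A we fix integers $a\ge2$, $\ell\ge1$, $s\ge0$, and diagrams such that
\begin{equation}\label{setting}
\text{each $\lambda_i$ has at most $a$ rows and $\ell$ columns},\qquad \sum_i|\lambda_i|=ab,\qquad b=\ell+s .
\end{equation}
For diagrams with at most $r=a-1$ rows we have $b=c+1$ and $s=c+1-\ell$. Thus $s=1$ is the critical level, and \eqref{setting} covers every type A bundle whose complement can be nonzero. There is a classical isomorphism
$$\delta:A_{\sL_b,\vl^T}\xrightarrow{\ \sim\ }A^*_{\sL_a,\vl}$$
which does not involve the curve or the level. It is recalled in Section \ref{classical}.

\subsubsection{The partner bundle at an arbitrary level}
A \emph{simple function} on a stable pointed rational curve is a rational function whose only pole is a simple pole at a smooth unmarked point.

\begin{definition}\label{defR}
For $x\in\Mbar$, let $R_x\subseteq A_{\sL_b,\vl^T}$ be the subspace spanned by the images of the operators
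\begin{equation}\label{operator}
(X_1\otimes f_1)^a\,(X_2\otimes f_2)^a\cdots(X_s\otimes f_s)^a .
\end{equation}
Here $f_1,\dots,f_s$ are simple functions on the curve $x$, and $X_1,\dots,X_s\in\sL_b$ are matrices of rank one, with linearly independent images, such that $X_uX_v=0$ for all $u,v$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{setting}. For every $x\in\Mbar$ one has $\delta(R_x)=\bV^*_{\sL_a,\vl,\ell}|_x$. Hence the spaces $A_{\sL_b,\vl^T}/R_x$ are the fibres of a quotient vector bundle $\bW_{\sL_b,\vl^T,s}$ of $\bA_{\sL_b,\vl^T}$, and there is a natural isomorphism on $\Mbar$
$$\bA^*_{\sL_a,\vl}\big/\bV^*_{\sL_a,\vl,\ell}\xrightarrow{\ \sim\ }\bW_{\sL_b,\vl^T,s}.$$
\end{theorem}

At the critical level, \eqref{operator} is the $(r+1)$st power of a long root vector tensored with a coordinate. This operator defines $\bV_{\sL_{\ell+1},\vl^T,r}$ over $\Mo$ (Section \ref{explicit}). Two quotient bundles which agree on a dense open set are equal, so the case $s=1$ of Theorem \ref{main} gives \eqref{old}. The numerical consequences of \eqref{old} now hold at every level.

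\begin{corollary}
Write $\bV=\bV_{\sL_a,\vl,\ell}$ and $\bW=\bW_{\sL_b,\vl^T,s}$. Then:
\begin{enumerate}
\item[(a)] $\rk\bV+\rk\bW=\dim A_{\sL_a,\vl}$;
\item[(b)] $\bD_{\sL_a,\vl,\ell}=c_1(\bW)$, and more generally $\ch_p\bV=(-1)^{p+1}\ch_p\bW$ for all $p\ge1$.
\end{enumerate}
\end{corollary}

\subsubsection{The partner as a bundle of conformal blocks}\label{vertexdef}
Let $s\ge1$ and $k=a-s$. For $Y\in\sL_b$ put $Y(p)=Y\otimes t^{-p}$. Let $\mh^k$ be the universal vacuum module of level $k$. It is generated by a vector $\vac$ killed by the $Y(p)$ with $p\ge0$, and
$$[Y(p),Z(q)]=[Y,Z](p+q)+p\,\delta_{p+q,0}\,k\tr(YZ).$$
The group $\GL_b$ acts on $\mh^k$ by conjugation, preserving the degree. For a quotient $\mh$ of $\mh^k$ and distinct points $z_1,\dots,z_n$ of the affine line, the space of coinvariants of $\mh$ with weights $\vl^T$ is
\begin{equation}\label{coinv}
\big(\mh\otimes U(\vl^T)\big)_{\sL_b[t]},\qquad U=\CC^b .
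\end{equation}
When $\mh$ is the integrable quotient, this is the fibre of the usual bundle of conformal blocks \cite{Beauville}.

Write $U=L\oplus N$, with $L=\langle e_1,\dots,e_\ell\rangle$ and $N=\langle e_{\ell+1},\dots,e_b\rangle$. Let $J$ be the nilpotent matrix with $Je_i=e_{i+\ell}$, where $e_i=0$ for $i>b$. Define $v_{k,s}$ to be the component of
$$\exp\Big(-\sum_{p\ge1}\frac{J^p(-p)}{p}\Big)\vac$$
on which the subgroup $\GL(N)\subseteq\GL_b$ acts by the character $\det^a$.

\begin{theorem}\label{vertex}
Assume \eqref{setting}, with $s\ge 1$ and $k=a-s$.
\begin{enumerate}
\item[(a)] The vector $v_{k,s}$ is nonzero and homogeneous of positive degree, and $Y(p)v_{k,s}=0$ for all $Y\in\sL_b$ and $p>0$. It therefore generates a proper ideal $I$ of the vertex algebra $\mh^k$.
\item[(b)] For $x\in\Mo$, the fibre $\bW_{\sL_b,\vl^T,s}|_x$ equals the space of coinvariants \eqref{coinv} of $\mh^k/I$, as a quotient of $A_{\sL_b,\vl^T}$.
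\end{enumerate}
\end{theorem}

The ideal $I$ depends only on $a$, $b$ and $\ell$. The two sides of the duality have the same shifted level, since $\ell+a=k+b$.

\begin{remark}
\begin{enumerate}
\item For $s=1$, the vector $v_{k,s}$ is the one defining the integrable vacuum module. For $s\le\ell$ it is a multiple of $\det\big(E_{\ell+u,v}(-1)\big)_{u,v\le s}^{\,a}\vac$, which Adamovi\'c showed to be singular \cite[Theorem 5.1]{Adamovic}. For $b=3$ and $s=2$, a singular vector of the same level and degree appears in \cite[Theorem 6.1]{AP}. The weights of singular vectors of minimal degree are determined in \cite{JS}.
\item Integrable partners do not suffice. For $\sL_2$ at level one with weights $\omega_1^6$, the complement has rank $4$. The only bundle $\bV_{\sL_m,\omega_1^6,k}$ of rank $4$ has $m=k=2$. Its degree on the F-curve of type $(1,1,1,3)$ is $0$, while the complement has degree $1$.
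\item On nodal curves, the poles in Definition \ref{defR} must be allowed to lie on different components. In the example above, $v_{0,2}$ lowers the degree in $e_1$ by $4$. It imposes no relation when it is inserted on a component with three of the six points and one node.
\end{enumerate}
\end{remark}

\subsubsection{Other Lie algebras}
For arbitrary $\frg$, the \emph{theta level} of \cite{BGM} is $-1+\frac12\sum_i(\lambda_i,\theta)$. The complement vanishes above it.

\begin{theorem}\label{theta}
Let $\frg$ be any simple Lie algebra, and suppose that $\vl\in P_\ell(\frg)^n$ has theta level $\ell$. Put $j_i=(\lambda_i,\theta)$, $\vec\omega=(\omega_{j_1},\dots,\omega_{j_n})$ with $\omega_0=0$, and $K=\Hom_\frg(V(\vl),V_{(\ell+1)\theta})$. There is a natural isomorphism on $\Mbar$
$$\bA^*_{\frg,\vl}\big/\bV^*_{\frg,\vl,\ell}\xrightarrow{\ \sim\ }K\otimes\bV_{\sL_{\ell+1},\vec\omega,1}.$$
In particular $\rk\bV_{\frg,\vl,\ell}=\dim A_{\frg,\vl}-\dim K$ and $\bD_{\frg,\vl,\ell}=(\dim K)\cdot\bD_{\sL_{\ell+1},\vec\omega,1}$.
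\end{theorem}

In type A, when the theta and critical levels agree, a criterion for $\bD_{\frg,\vl,\ell}\neq0$ is given in \cite{BGMB}. A related identity of first Chern classes appears in \cite{CGH}, under the column condition of that paper.

For the last result, let $G$ be the simply connected group of $\frg$, with Borel subgroup $B$. Let $\frg=\bigoplus_{j=-2}^2\frg_j$ be the grading by the coroot $\theta^\vee$. Let $P\supseteq B$ be a maximal parabolic, with opposite $P^-$, Levi subalgebra $\frm$ and fundamental coweight $x_P$. For a minimal coset representative $w\in W^P$, let $\sigma_w$ be the class of $\overline{BwP^-}/P^-$ in $G/P^-$. Let $Y_P\subseteq G/P^-$ be the orbit of the base point under the parabolic with Lie algebra $\frg_{\le0}$; it is closed.

\begin{theorem}\label{levi}
Let $\vl\in P_\ell(\frg)^n$, and let $w_1,\dots,w_n\in W^P$ satisfy $\int_{Y_P}\sigma_{w_1}\cdots\sigma_{w_n}=1$. Put $\mu_i=w_i^{-1}\lambda_i$ and $\nu=(\ell+1)\theta$, and suppose that $\sum_i\mu_i(x_P)=\nu(x_P)$. Then at every $x\in\Mo$,
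$$\bA^*_{\frg,\vl}\big/\bV^*_{\frg,\vl,\ell}\ \cong\ \bigotimes_{\mathfrak k}\bV^*_{\mathfrak k,\,(\mu_1,\dots,\mu_n,\nu^*),\,\nu(\theta_{\mathfrak k}^\vee)} .$$
Here $\mathfrak k$ runs through the simple factors of $\frm$, and $\theta_{\mathfrak k}$ is the highest root of $\mathfrak k$. All weights are restricted to $\mathfrak k$, and the dual $\nu^*$ of the restriction of $\nu$ is placed at an unmarked point. A factor with $\nu(\theta_{\mathfrak k}^\vee)=0$ is to be read as $A^*_{\mathfrak k,\vec\mu}$.
\end{theorem}

For $\sL_{r+1}$, the parabolic of the last simple root and $w_1=\dots=w_n=1$, the hypothesis says that $\ell$ is the critical level.

\begin{remark}
Outside type A we identify the complement only at the levels occurring in Theorems \ref{theta} and \ref{levi}. We do not claim that the isomorphism in Theorem \ref{levi} extends over the boundary.
\end{remark}

\subsection{About the methods}
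On a smooth curve, parabolic strange duality shows that conformal blocks are spanned by determinants attached to auxiliary vector bundles $Q$ of rank $\ell$ and degree $s$. The algebra $\sL_b$ enters because $H^0(Q)$ has dimension $b$, whatever the level. For $\ell=1$ this is the relation between conformal blocks and rational normal curves found in \cite{Gian,GG}. We reach nodal curves by gluing the bundles $Q$; factorization is used in the theory of strange duality in, for example, \cite{Pauly2}. The degeneration of Quot schemes in \cite{BGM} is not needed.

The vector $v_{k,s}$ is an integral over a unitary group, and it is singular by Stokes' theorem. The integrand comes from Lusztig's embedding of the nilpotent cone in the affine Grassmannian \cite{Lusztig}. Theorems \ref{theta} and \ref{levi} are proved by restricting theta functions to the divisor of nontrivial $G$-bundles. The second of these adapts Roth's proof of the reduction rules for tensor product multiplicities \cite{Roth}.

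\section{Background on conformal blocks}

\subsection{The explicit description}\label{explicit}
Let $z_1,\dots,z_n\in\CC$ be distinct, let $\vl\in P_\ell(\frg)^n$ and $\nu\in P_\ell(\frg)$, and place $\nu^*$ at $\infty$. Let $f_\theta$ be a lowest root vector. By \cite{FSV} and \cite[Section 4]{Beauville}, the fibre of $\bV^*_{\frg,(\vl,\nu^*),\ell}$ is the space of linear forms on $V(\vl)$ which vanish on
\begin{itemize}
\item the weight spaces of weight different from $\nu$,
\item the subspace $\mathfrak n^-V(\vl)$, and
\item the image of $(f_\theta\otimes t)^{\ell+1-(\nu,\theta)}$.
\end{itemize}
For $\nu=0$ this is the subspace $\bV^*_{\frg,\vl,\ell}|_x$ of $A^*_{\frg,\vl}$. These subspaces increase with $\ell$, and equal $A^*_{\frg,\vl}$ above the theta level.

\subsection{Factorization}
Cut a stable curve $x$ at a node into pointed curves $x'$ and $x''$, carrying the weights $\vl'$ and $\vl''$. Contraction with the invariant tensor of $V_\mu\otimes V_{\mu^*}$ embeds $A^*_{\frg,(\vl',\mu)}\otimes A^*_{\frg,(\vl'',\mu^*)}$ in $A^*_{\frg,\vl}$. Inside $A^*_{\frg,\vl}$ one has \cite{TUY,Fakh}
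\begin{equation}\label{fact}
\bV^*_{\frg,\vl,\ell}|_x=\bigoplus_{\mu\in P_\ell(\frg)}\bV^*_{\frg,(\vl',\mu),\ell}|_{x'}\otimes\bV^*_{\frg,(\vl'',\mu^*),\ell}|_{x''}.
\end{equation}

\subsection{Theta functions}\label{thetafn}
Let $x\in\Mo$, and let $\Bun_G$ be the stack of $G$-bundles on $\pone$. Its Picard group is infinite cyclic, with positive generator $\mathcal L$. Let $\mathcal E$ be the vector bundle on $\Bun_G$ whose fibre at $E$ is $\bigotimes_i E_{p_i}\times^GV_{\lambda_i}^*$. For $\vl\in P_\ell(\frg)^n$,
$$H^0(\Bun_G,\mathcal L^\ell\otimes\mathcal E)=\bV^*_{\frg,\vl,\ell}|_x,\qquad H^1(\Bun_G,\mathcal L^\ell\otimes\mathcal E)=0 .$$
See \cite{Pauly,LS,Teleman} for the first statement and \cite{Teleman} for the second. Evaluation at the trivial bundle gives the inclusion in $A^*_{\frg,\vl}$. By the Borel--Weil theorem, these sections are also the sections of a line bundle on the stack of bundles with flags at the $p_i$.

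\subsection{The classical duality}\label{classical}
Assume \eqref{setting}, and put $V=\CC^a$. For any vector space $U$,
\begin{equation}\label{howe}
\textstyle\bigwedge(V\otimes U)=\bigoplus_\lambda S_\lambda V\otimes S_{\lambda^T}U .
\end{equation}
Given complete flags $F_\bullet$ on $V$ and $F'_\bullet$ on $U$, the highest weight line of the summand $\lambda$ is the top exterior power of $\sum_jF_j\otimes F'_{\lambda^{(j)}}$. If $\dim U=b$, exterior multiplication gives a pairing
\begin{equation}\label{wedge}
\textstyle V(\vl)\otimes U(\vl^T)\longrightarrow\bigwedge^{ab}(V\otimes U)\cong\CC .
\end{equation}
It descends to coinvariants and defines $\delta$, up to a scalar. On highest weight lines it is the determinant of \cite{PB} and \cite[Section 8.1]{BGM}. By \cite[Section 8.2]{BGM}, the map $\delta$ is an isomorphism.

\subsection{Strange duality}\label{strange}
Assume \eqref{setting} and let $x\in\Mo$. Let $Q$ be a vector bundle of rank $\ell$ and degree $s$ on $\pone$, with complete flags $G^i_\bullet$ in the fibres $Q_{p_i}$. For an $\SL_a$-bundle $E$ with flags $F^i_\bullet$, consider the sheaf of homomorphisms $\phi:E\to Q$ such that
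$$\phi(F^i_j)\subseteq G^i_{\ell-\lambda_i^{(j)}}\qquad\text{for all }i,j .$$
It has Euler characteristic zero. As $(E,F)$ varies, the canonical section of its determinant of cohomology is an element $\vartheta_{Q,G}\in\bV^*_{\sL_a,\vl,\ell}|_x$.

\begin{theorem}[\cite{Horn}, see also \cite{Oud}]\label{SD}
The sections $\vartheta_{Q,G}$, with $Q$ globally generated, span $\bV^*_{\sL_a,\vl,\ell}|_x$.
\end{theorem}

We recall the reason. By Witten's dictionary \cite[Theorem 3.3]{BGM}, the rank counts the subbundles $E_1,E_2,\dots$ of rank $a$ and degree $0$ of an evenly split bundle $\mathcal W$ of rank $a+\ell$ and degree $s$ which satisfy general Schubert conditions $\lambda_i$. With the induced flags, the section attached to $\mathcal W/E_u$ vanishes at $E_v$ exactly when $u\ne v$. These sections are therefore a basis. Since $s\ge0$, the quotients of $\mathcal W$ are globally generated.

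\section{Determinants attached to vector bundles on stable curves}

In this section and the next we assume \eqref{setting}, and $x=(C,p_1,\dots,p_n)$ is any point of $\Mbar$. We call a vector bundle $Q$ on $C$ \emph{admissible} if it is globally generated, of rank $\ell$ and of total degree $s$.

An admissible bundle is a quotient of a trivial bundle, so $H^1(Q)=0$. Hence $U_Q=H^0(Q)^*$ has dimension $b$, and it contains each dual fibre $Q_p^*$. Define
$$\Phi(Q)\subseteq A^*_{\sL_a,\vl}$$
to be the space of linear forms obtained from the subspace $\bigotimes_iS_{\lambda_i^T}(Q^*_{p_i})$ of $U_Q(\vl^T)$ by the pairing \eqref{wedge}. It depends only on the isomorphism class of $Q$.

\begin{lemma}\label{translate}
For each admissible $Q$, the space $\delta^{-1}\Phi(Q)$ is the image in $A_{\sL_b,\vl^T}$ of one operator \eqref{operator}. Moreover $\delta(R_x)=\sum_Q\Phi(Q)$, the sum being over all admissible bundles.
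\end{lemma}

\begin{proof}
Take data $X_u,f_u$ as in Definition \ref{defR}. The group $\GL_b$ acts on $A_{\sL_b,\vl^T}$ by the character $\det^a$. After conjugation we may therefore assume that $X_u=e_{\ell+u}\otimes\xi_u$, with $0\ne\xi_u\in L^*$ and $L=\langle e_1,\dots,e_\ell\rangle$.

Suppose first that the poles $y_u$ of the $f_u$ are distinct. Let $Q$ be the subsheaf of $L^*\otimes\mo(y_1+\dots+y_s)$ generated by $L^*$ and the sections $f_u\xi_u$. It agrees with $L^*\otimes\mo$ away from the smooth points $y_u$, and contains it with colength one at each $y_u$. Thus $Q$ is admissible, and $H^0(Q)=L^*\oplus\bigoplus_u\CC f_u\xi_u$. This identifies $U_Q$ with $U=\CC^b$ in such a way that
$$Q^*_{p_i}=\Big\{v+\sum_uf_u(p_i)\xi_u(v)e_{\ell+u}\ :\ v\in L\Big\}=\exp\Big(\sum_uf_u(p_i)X_u\Big)L .$$
So $\delta^{-1}\Phi(Q)$ is the image of $\exp(\sum_uX_u\otimes f_u)\,L(\vl^T)$ in the coinvariants.

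The operators $X_u\otimes f_u$ commute. The $u$th one raises the degree in $e_{\ell+u}$ by one and preserves the degree in $e_{\ell+v}$ for $v\neq u$. A weight vector has class zero in $A_{\sL_b,\vl^T}$ unless its degree in each $e_{\ell+u}$ is $a$. We may therefore replace the exponential by \eqref{operator}. For the same reason we may then replace $L(\vl^T)$ by all of $U(\vl^T)$.

Data in which some poles coincide are limits of data with distinct poles. Hence $\delta(R_x)$ is the sum of the spaces $\Phi(Q)$ over the bundles just constructed.

It remains to see that every admissible $Q$ is of this form. A general $\ell$-tuple of sections of $Q$ is independent at the nodes and marked points. By Kleiman transversality, applied to the map from $C$ to the Grassmannian of $\ell$-planes in $U_Q$, its determinant has $s$ simple zeros $y_1,\dots,y_s$. So $Q$ is obtained from $L^*\otimes\mo$ by allowing a simple pole at each $y_u$ in one direction $\xi_u$. Since $h^0(\mo(y_u))=2$, there is a simple function with pole $y_u$.
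\end{proof}

\section{The proof of Theorem \ref{main}}

By Lemma \ref{translate}, Theorem \ref{main} is equivalent to the following statement.

\begin{proposition}\label{span}
For every $x\in\Mbar$ one has $\bV^*_{\sL_a,\vl,\ell}|_x=\sum_Q\Phi(Q)$.
\end{proposition}

\subsection{Smooth curves}
Let $Q$ be admissible, with flags $G^i_\bullet$. Consider the trivial bundle $V\otimes\mo$ with flags $F^i_\bullet$, and put
$$Z_i=\sum_jF^i_j\otimes\big(G^i_{\ell-\lambda_i^{(j)}}\big)^\perp\subseteq V\otimes Q^*_{p_i}.$$
Since $H^1(Q)=0$, the value of $\vartheta_{Q,G}$ at this point is the determinant of the map $V^*\otimes H^0(Q)\to\bigoplus_iZ_i^*$. This is the exterior product of the lines $\det Z_i$ in $\bigwedge(V\otimes U_Q)$.

By Section \ref{classical}, $\vartheta_{Q,G}$ is thus the element of $\Phi(Q)$ given by the highest weight vectors of the $S_{\lambda_i^T}(Q_{p_i}^*)$ for the flags dual to $G^i_\bullet$. As the flags vary, these elements span $\Phi(Q)$. For smooth curves, Proposition \ref{span} is therefore Theorem \ref{SD}.

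\subsection{Nodal curves: the determinants are conformal blocks}
Write $\Phi(Q)$ in terms of data $X_u,f_u$ as in Lemma \ref{translate}. Choose a one-parameter smoothing of $x$, with sections through the poles $y_u$. Since $H^1(\mo(y_u))=0$, the functions $f_u$ extend to simple functions on the nearby fibres. By the smooth case, each element of $\Phi(Q)$ is then a limit of conformal blocks on smooth curves. As $\bV^*_{\sL_a,\vl,\ell}$ is a subbundle of $\bA^*_{\sL_a,\vl}$, it follows that $\Phi(Q)\subseteq\bV^*_{\sL_a,\vl,\ell}|_x$.

\subsection{Nodal curves: distributing the degree}
We prove the opposite inclusion by induction on the number of nodes, for all data \eqref{setting} at once. Fix a node and a nonzero summand of \eqref{fact}. Write $|\vl'|$ and $|\vl''|$ for the total sizes of the diagrams on the two sides.

Represent the weight at the node by a diagram $\mu$ in the $a\times\ell$ box. Its complement $\mu^c$ in the box represents the dual weight. Define $s'$ and $s''$ by
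$$|\vl'|+|\mu|=a(\ell+s'),\qquad|\vl''|+|\mu^c|=a(\ell+s'').$$
Then $s'+s''=s$. Since the summand is nonzero, $s'$ is an integer and $(\det V)^{\ell+s'}$ occurs in $V(\vl')\otimes S_\mu V$. The Littlewood--Richardson rule gives $\mu^{(1)}\le\ell+s'$. In the same way $(\mu^c)^{(1)}\le\ell+s''$.

The possible diagrams $\mu$ differ by full columns, so the corresponding values of $s'$ are consecutive integers. The largest diagram has $\mu^{(1)}=\ell$, and so $s'\ge0$. The smallest has $(\mu^c)^{(1)}=\ell$, and so $s'\le s$. Since $s\ge0$, we can choose $\mu$ with $s'\ge0$ and $s''\ge0$.

The data $(\vl',\mu)$ and $(\vl'',\mu^c)$ now satisfy \eqref{setting}. By induction, our summand is spanned by the spaces $\Phi(Q')\otimes\Phi(Q'')$, where $Q'$ and $Q''$ are admissible bundles of degrees $s'$ and $s''$ on $x'$ and $x''$.

\subsection{Nodal curves: gluing}
Fix $Q'$ and $Q''$. Identify both dual fibres at the node with a vector space $L$, and write $U_{Q'}=L\oplus N'$ and $U_{Q''}=L\oplus N''$. For $g\in\GL(L)$, glue the two bundles by matching $v\in L\subseteq U_{Q'}$ with $gv\in L\subseteq U_{Q''}$. Every section on one side extends to the other. The glued bundle $Q_g$ is therefore admissible, and $U_{Q_g}=N'\oplus L\oplus N''$.

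Put $d=|\mu|$, and let
$$\textstyle\eta=\sum_j\eta_j'\otimes\eta_j''\in\bigwedge^d(V\otimes L)\otimes\bigwedge^{a\ell-d}(V\otimes L)$$
be the tensor inverse to the exterior pairing. Trivialize all top exterior powers. For $\zeta'\in\bigwedge^{|\vl'|}(V\otimes U_{Q'})$ and $\zeta''\in\bigwedge^{|\vl''|}(V\otimes U_{Q''})$, the product in $\bigwedge(V\otimes U_{Q_g})$ satisfies
\begin{equation}\label{glue}
\zeta'\wedge\zeta''=c_g\sum_j(\zeta'\wedge\eta_j')\,(\zeta''\wedge g\eta_j''),
\end{equation}
where $c_g\ne0$ does not depend on $\zeta'$ and $\zeta''$. Indeed, on either side only the components $\zeta'=\omega'\wedge\alpha$ and $\zeta''=\omega''\wedge g\beta$ contribute, where $\omega'$ and $\omega''$ generate $\det(V\otimes N')$ and $\det(V\otimes N'')$, and $\alpha,\beta\in\bigwedge(V\otimes L)$. For these, both sides are fixed nonzero multiples of $\alpha\wedge\beta$.

Under \eqref{howe}, the exterior pairing matches the summand $\nu$ with the summand $\nu^c$. Hence $\eta=\sum_{|\nu|=d}\iota_\nu\otimes\iota_\nu'$, where
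$$\iota_\nu\in S_\nu V\otimes S_{\nu^c}V,\qquad \iota'_\nu\in S_{\nu^T}L\otimes S_{(\nu^c)^T}L$$
are the nondegenerate tensors invariant under the special linear groups. The $\GL(L)$-modules $S_{(\nu^c)^T}L$ are irreducible and pairwise nonisomorphic. By the density theorem, the span of the tensors $(1\otimes g)\eta$ contains $\iota_\mu\otimes S_{\mu^T}L\otimes S_{(\mu^c)^T}L$.

Substituting the elements of this subspace for $(1\otimes g)\eta$ in \eqref{glue} gives exactly the contractions with $\iota_\mu$ of elements of $\Phi(Q')\otimes\Phi(Q'')$. Therefore
$$\Phi(Q')\otimes\Phi(Q'')\subseteq\sum_{g\in\GL(L)}\Phi(Q_g).$$
This proves Proposition \ref{span} and Theorem \ref{main}. \qed

\section{The proof of Theorem \ref{vertex}}

We use the notation of Section \ref{vertexdef}. The group $\exp(t\,\sL_b[[t]])$ acts on the completion of $\mh^k$ with respect to degree. For a nilpotent matrix $Z$, put
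$$\Psi(Z)=(1-tZ)\cdot\vac=\exp\Big(-\sum_{p\ge1}\frac{Z^p(-p)}{p}\Big)\vac .$$
All formulas below are understood one degree at a time.

We identify $X\in\End(N)$ with $1_L\oplus X\in\End(U)$. Let $dX$ be a translation invariant holomorphic volume form on $\End(N)$. The form $\det(X)^{-s}dX$ restricts to a multiple of Haar measure on the unitary group $\mathrm U(s)\subseteq\GL(N)$. Since $k+s=a$, we have, up to a nonzero constant,
\begin{equation}\label{integral}
v_{k,s}=\int_{\mathrm U(s)}\det(X)^k\,\Psi(X^{-1}JX)\,dX .
\end{equation}

For $\varepsilon\in\CC^*$, let $\tau_\varepsilon\in\GL(N)$ multiply $e_i$ by $\varepsilon^{\lfloor(i-1)/\ell\rfloor}$. Then $\tau_\varepsilon J\tau_\varepsilon^{-1}=\varepsilon J$, so $\tau_\varepsilon$ acts on the degree $d$ part of $\Psi(J)$ by $\varepsilon^d$. It acts on $v_{k,s}$ by $\det(\tau_\varepsilon)^a$. Hence $v_{k,s}$ is homogeneous of degree $a\sum_{i=1}^b\lfloor(i-1)/\ell\rfloor>0$.

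\subsection{The positive modes act by vector fields}

\begin{lemma}\label{mode}
For $Y\in\sL_b$ and $Z$ nilpotent,
$$Y(1)\Psi(Z)=d\Psi_Z\big([ZY,Z]\big)-k\tr(ZY)\,\Psi(Z).$$
\end{lemma}

\begin{proof}
Put $g=1-tZ$. In the expansion of $g^{-1}Y(1)g$ in iterated commutators, the only central term comes from $[Z(-1),Y(1)]$, and it equals $-k\tr(ZY)$. Since $Yg-gY=t[Z,Y]$ and $g^{-1}=1+g^{-1}tZ$, the remaining terms sum to
$$g^{-1}Yt^{-1}g=Yt^{-1}+[Z,Y]+g^{-1}tZ[Z,Y].$$
The first two summands kill $\vac$. The third is $g^{-1}\dot g$ for the variation $\dot Z=-Z[Z,Y]=[ZY,Z]$.
\end{proof}

\begin{lemma}\label{field}
For each $Y\in\sL_b$ there is a polynomial vector field $\xi$ on $\End(N)$, of divergence zero, such that the function $Z=X^{-1}JX$ on $\GL(N)$ satisfies
$$\xi(Z)=[ZY,Z],\qquad\xi(\log\det X)=-\tr(ZY).$$
\end{lemma}

\begin{proof}
The vectors $e_1,\dots,e_\ell$ generate the Jordan blocks of $J$. Each block has size $q$ or $q+1$, where $q=\lfloor b/\ell\rfloor$. As $N=JU$, we have $J^qN=0$. So every linear map $L\to N$ extends uniquely to an endomorphism of $U$ commuting with $J$. The extension has image in $JU$, and is therefore nilpotent.

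Let $\Gamma_X$ be the extension of $JXY|_L$, and set
$$\xi_X=\Gamma_XX-JXY .$$
This endomorphism vanishes on $L$ and has image in $N$. It is thus a tangent vector to $\End(N)$, and it is polynomial in $X$. For invertible $X$,
$$X^{-1}\xi_X=X^{-1}\Gamma_XX-ZY,$$
and the first term on the right is nilpotent and commutes with $Z$. The two formulas follow from $\xi(Z)=[Z,X^{-1}\xi_X]$ and $\xi(\log\det X)=\tr(X^{-1}\xi_X)$.

By uniqueness, $\Gamma_{\tau_\varepsilon X}=\varepsilon^{-1}\tau_\varepsilon\Gamma_X\tau_\varepsilon^{-1}$, and so $\xi_{\tau_\varepsilon X}=\varepsilon^{-1}\tau_\varepsilon\xi_X$. The divergence $h$ of $\xi$ is therefore a polynomial with $h(X)=\varepsilon\,h(\tau_\varepsilon X)$. As $\varepsilon\to0$, the point $\tau_\varepsilon X$ tends to $0$ in $\End(N)$. Hence $h=0$.
\end{proof}

By the two lemmas, applying $Y(1)$ to the integrand of \eqref{integral} gives
$$\xi\big(\det(X)^k\Psi(Z)\big)\,dX=d\big(\det(X)^k\,\Psi(Z)\,\iota_\xi dX\big).$$
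The unitary group is a closed manifold, so $Y(1)v_{k,s}=0$ by Stokes' theorem. The elements $Y(1)$ generate all the $Y(p)$ with $p>0$. It follows that the submodule generated by $v_{k,s}$ is $I=\mathcal U(\sL_b[t])\,v_{k,s}$, where $\mathcal U$ denotes the enveloping algebra. It does not contain $\vac$. Since $k+b\ne0$, the Sugawara construction shows that it is an ideal.

\subsection{The coinvariants}
The space \eqref{coinv} for $\mh^k$ itself is $A_{\sL_b,\vl^T}$. The identification $\gamma$ sends $u\vac\otimes w$ to the class of $S(u)w$, where $u\in\mathcal U(\sL_b[t])$ and $S$ is the antipode. The coinvariants of $\mh^k/I$ are the quotient of this space by $\gamma\big(v_{k,s}\otimes U(\vl^T)\big)$.

The map $\gamma$ is equivariant for $\GL(N)$, which acts on the target by $\det^a$. The $\GL(N)$-invariant vectors in $U(\vl^T)$ form the subspace $L(\vl^T)$. Hence
$$\gamma\big(v_{k,s}\otimes U(\vl^T)\big)=\gamma\big(v_{k,s}\otimes L(\vl^T)\big)=\gamma\big(\Psi(J)\otimes L(\vl^T)\big).$$
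Only finitely many degrees of $\Psi(J)$ contribute, since $J$ is nilpotent. The last space is the image of $\bigotimes_iS_{\lambda_i^T}\big((1-z_iJ)^{-1}L\big)$ in $A_{\sL_b,\vl^T}$.

The vectors $(1-tJ)^{-1}e_i=e_i+te_{i+\ell}+t^2e_{i+2\ell}+\cdots$, for $i\le\ell$, span a subbundle $Q_0^*$ of $U\otimes\mo$ on $\pone$. Its dual $Q_0$ is a sum of copies of $\mo(q-1)$ and $\mo(q)$. Thus $Q_0$ is the evenly split admissible bundle, and $U_{Q_0}=U$. The space above is therefore $\delta^{-1}\Phi(Q_0)$.

Every admissible bundle $Q$ on $\pone$ is a limit of bundles isomorphic to $Q_0$. In such a family the spaces of sections form a vector bundle, because $H^1$ vanishes. Hence $\Phi(Q)\subseteq\Phi(Q_0)$, and Lemma \ref{translate} gives $\delta^{-1}\Phi(Q_0)=R_x$. This proves (b).

Finally, take $b$ of the diagrams to be columns of height $a$, and any others to be empty. All the $\sL_a$-weights are then zero, so $R_x\ne0$ by Theorem \ref{main}. Therefore $v_{k,s}\ne0$, which completes the proof of (a). \qed

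\section{Restriction to the divisor of nontrivial bundles}

From now on $\frg$ is arbitrary. Fix distinct points $z_1,\dots,z_n\in\CC$, defining $x\in\Mo$. Let $E$ be the $G$-bundle on $\pone$ induced from $\mo(-1)$ by $\theta^\vee$, so that $\ad E=\bigoplus_j\frg_j\otimes\mo(-j)$. Its automorphism group $H$ is connected, with Lie algebra
$$\mathfrak h=\frg_0\ \oplus\ \frg_{-1}\otimes\langle1,t\rangle\ \oplus\ \frg_{-2}\otimes\langle1,t,t^2\rangle .$$
It acts on $V(\vl)$ by evaluation at the $z_i$. It acts on the line $H^1(\ad E)\cong\frg_2$ by a character, which we denote by $\theta$. Put
$$\mt_m=\Hom_H\big(V(\vl),\CC_{m\theta}\big).$$

\begin{lemma}\label{step}
If $\vl\in P_{m-1}(\frg)^n$, then $\bV^*_{\frg,\vl,m}|_x\big/\bV^*_{\frg,\vl,m-1}|_x\cong\mt_m$.
\end{lemma}

\begin{proof}
The smooth stack $\Bun_G$ is stratified by isomorphism classes, indexed by the dominant elements $\gamma$ of the coroot lattice. The stratum $\gamma$ has codimension $\sum_{\alpha>0}\max(\alpha(\gamma)-1,0)$. We claim that this is at least $3$ unless $\gamma$ is $0$ or $\theta^\vee$.

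Recall that an element of the coroot lattice on which all roots take values in $\{0,\pm1\}$ is zero. So if $\gamma\ne0$ has codimension at most $2$, then $\theta(\gamma)$ is $2$ or $3$. The roots of $\frg_1$ come in pairs with sum $\theta$. If $\theta(\gamma)=3$, such a pair would raise the codimension to at least $3$. Then $\frg=\sL_2$, which is impossible because $\theta(\gamma)$ is even there. Hence $\theta(\gamma)=2$. Every positive root of $\frg_0$ lies below a root of $\frg_1$. If one of them took the value $2$, three roots would take the value $2$, which is excluded. So all roots take values in $\{0,\pm1\}$ on $\gamma-\theta^\vee$, and the claim follows.

Let $\Theta$ be the closure of the stratum of $E$. It is the only prime divisor outside the open stratum $BG$, whose Picard group is trivial. Hence $\mo(\Theta)=\mathcal L$. Let $\mathcal B$ be the open union of the two strata. Then $\Theta\cap\mathcal B=BH$, with normal line $H^1(\ad E)$. On $\mathcal B$ we have the exact sequence
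$$0\to\mathcal L^{m-1}\otimes\mathcal E\to\mathcal L^m\otimes\mathcal E\to(\mathcal L^m\otimes\mathcal E)|_{BH}\to0,$$
and the sections of the last term form $\mt_m$. By the claim, $H^0$ and $H^1$ of a vector bundle are the same on $\mathcal B$ and on $\Bun_G$. The lemma now follows from Section \ref{thetafn}.
\end{proof}

\section{The proof of Theorem \ref{theta}}

Put $m=\ell+1$, so that $\sum j_i=2m$. Let $V_\lambda^\topp$ be the eigenspace of $\theta^\vee$ in $V_\lambda$ with the largest eigenvalue $(\lambda,\theta)$. It is the irreducible $\frg_0$-module of highest weight $\lambda$. The largest eigenvalue on $V(\vl)$ is $2m$, with eigenspace $V^\topp=\bigotimes_iV_{\lambda_i}^\topp$. Since $\frg_{<0}[t]$ lowers eigenvalues, restriction identifies both $K$ and $\mt_m$ with $\Hom_{\frg_0}(V^\topp,\CC_{m\theta})$.

For any $z\in\CC^n$, possibly with repeated coordinates, define
$$\psi_z:A^*_{\frg,\vl}\to K,\qquad\psi_z(F)=F\circ\Big(\sum_iz_if_\theta^{(i)}\Big)^m\Big|_{V^\topp}.$$
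A \emph{cluster} of $z$ is a maximal set of indices with equal coordinates, and its weight is the sum of the corresponding $j_i$. We call $z$ \emph{polystable} if every cluster has weight less than $m$, or if there are two clusters of weight $m$.

\subsection{Surjectivity at polystable configurations}

\begin{lemma}\label{onto}
If $z$ is polystable, then $\psi_z$ is surjective. If the $z_i$ are distinct, the kernel of $\psi_z$ is the fibre of $\bV^*_{\frg,\vl,\ell}$.
\end{lemma}

\begin{proof}
Suppose that the $z_i$ are distinct. The form $F\circ(f_\theta\otimes t)^m$ vanishes on all eigenspaces of $\theta^\vee$ other than $V^\topp$. So the kernel is as stated, by Section \ref{explicit}. The level $m$ is above the theta level, so $\bV_{\frg,\vl,m}=\bA_{\frg,\vl}$. By Lemma \ref{step} the kernel has codimension $\dim\mt_m=\dim K$, and $\psi_z$ is onto.

In general, decompose the tensor product over each cluster into irreducible modules $V_\nu$. Then $\psi_z$ becomes a direct sum of maps of the same kind, for tuples $\vec\nu$ placed at distinct points. A tuple contributes to $K$ only if each $(\nu,\theta)$ equals the weight of its cluster. If these weights are all less than $m$, the first case applies.

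There remains the case of two weights $\nu,\nu'$ with $(\nu,\theta)=(\nu',\theta)=m$. We may place them at $1$ and $0$. The invariant form $F$ on $V_\nu\otimes V_{\nu^*}$ gives a perfect pairing $F(f_\theta^mv\otimes v')$ of $V_\nu^\topp$ with $V_{\nu^*}^\topp$, with values in $\CC_{m\theta}$. By Schur's lemma, $K$ is zero unless $\nu'=\nu^*$. In that case it is spanned by this pairing, which is $\psi_z(F)$.
\end{proof}

\subsection{The map of bundles}
Let $\vec\jmath=(j_1\omega_1,\dots,j_n\omega_1)$, a tuple of weights for $\sL_2$ with critical level $\ell$. For these data $K=\CC$, and we write $\epsilon_z$ in place of $\psi_z$. Up to a constant, $\epsilon_z$ is evaluation on $\bigotimes_i(e_1+z_ie_2)^{j_i}$. In other words, it evaluates invariant sections of $\mo(j_1,\dots,j_n)$ at the point $z\in(\pone)^n$. By \eqref{old} there is a surjection onto a line bundle
$$\epsilon:\bA^*_{\sL_2,\vec\jmath}\to\bV_{\sL_{\ell+1},\vec\omega,1},$$
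and over a smooth curve it is proportional to $\epsilon_z$.

We claim that at every point of $\Mbar$, the map $\epsilon$ is proportional to $\epsilon_z$ for some polystable $z$. Indices with $j_i=0$ play no role and may be ignored. If $z$ is semistable, we can take $j_i$ copies of each $z_i$ and match them in pairs of distinct points. The corresponding product of $2\times2$ determinants shows that $\epsilon_z\ne0$. So $z\mapsto[\epsilon_z]$ is a morphism on the projective variety $(\pone)^n/\!/\SL_2$, whose points are the polystable orbits. Its image is closed and contains the image of $\Mo$. This proves the claim.

Under the $\sL_2$ of the root $\theta$, the space $V_{\lambda_i}^\topp$ generates a submodule $V_{\lambda_i}^\topp\otimes\operatorname{Sym}^{j_i}\CC^2$ of $V_{\lambda_i}$. Restriction of invariant forms to these submodules is a linear map $\rho:A^*_{\frg,\vl}\to K\otimes A^*_{\sL_2,\vec\jmath}$, and $\psi_z=(1\otimes\epsilon_z)\circ\rho$. By the claim and Lemma \ref{onto}, the map
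$$(1\otimes\epsilon)\circ\rho:\bA^*_{\frg,\vl}\to K\otimes\bV_{\sL_{\ell+1},\vec\omega,1}$$
is surjective at every point of $\Mbar$. Its kernel is a subbundle which agrees with $\bV^*_{\frg,\vl,\ell}$ over $\Mo$, and hence everywhere. \qed

\section{The proof of Theorem \ref{levi}}

\subsection{Reduction to Demazure modules}
Let $\Omega_i=\overline{P^-w_i^{-1}B}/B\subseteq G/B$. The sections over $\Omega_i$ of the line bundle of weight $\lambda_i$ are dual to the Demazure module $D_i=\mathcal U(\mathfrak p^-)v_{\mu_i}$, where $v_{\mu_i}\in V_{\lambda_i}$ is the extremal vector of weight $\mu_i$. Consider the irreducible projective variety
$$\mathcal X=\big\{(yP^-,g_1B,\dots,g_nB)\in Y_P\times(G/B)^n\ :\ y^{-1}g_iB\in\Omega_i\text{ for all }i\big\}.$$
Its fibre over $(g_1B,\dots,g_nB)$ is the intersection of $Y_P$ with the translates $g_i\overline{Bw_iP^-}/P^-$. By Kleiman transversality and the hypothesis, $\mathcal X\to(G/B)^n$ is birational. Pulling back to $\mathcal X$ therefore does not change the sections of a line bundle.

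The group $\exp(\frg_{<0})$ is normal in the parabolic defining $Y_P$, and it lies in $P^-$. So it acts trivially on $Y_P$, and the $n$ evaluations of $H$ all give the same transitive action on $Y_P$. Let $H_P$ be the stabilizer of the base point; it is connected, with Lie algebra $\mathfrak h\cap\mathfrak p^-[t]$. Then $\mathcal X=H\times^{H_P}\prod_i\Omega_i$, and for every $m$ we obtain
\begin{equation}\label{demazure}
\mt_m=\Hom_{H_P}\big(D_1\otimes\dots\otimes D_n,\ \CC_{m\theta}\big).
\end{equation}

\subsection{Reduction to the Levi subalgebra}
The largest eigenvalue of $x_P$ on $\bigotimes_iD_i$ is $\sum_i\mu_i(x_P)=(\ell+1)\theta(x_P)$. Its eigenspace $M$ is the tensor product of the irreducible $\frm$-modules of highest weights $\mu_i$. By \eqref{demazure}, $\mt_m=0$ for $m>\ell+1$. Lemma \ref{step} then shows that the complement at level $\ell$ is $\mt_{\ell+1}$.

The nilradical of $\mathfrak p^-$ lowers the eigenvalues of $x_P$. Also $\frm\cap\frg_{-2}=0$, since $\theta$ is not a root of $\frm$. Hence $\mt_{\ell+1}$ is the space of maps $\phi:M\to\CC_\nu$ which are equivariant for
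$$\mathfrak h\cap\frm[t]=(\frm\cap\frg_0)\ \oplus\ (\frm\cap\frg_{-1})\otimes\langle1,t\rangle .$$
The weight $\nu$ is orthogonal to the roots of $\frg_0$. So the conditions not involving $t$ say that $\phi$ is supported on the weight $\nu$ and vanishes on $(\frm\cap\mathfrak n^-)M$. The condition from the centre of $\frm$ holds by hypothesis, and the other conditions split over the simple factors $\mathfrak k$.

If $(\theta,\theta_{\mathfrak k})=0$, then $\mathfrak k\subseteq\frg_0$, and this factor contributes $A^*_{\mathfrak k,\vec\mu}$. Otherwise $(\theta,\theta_{\mathfrak k})=1$, and $\mathfrak k\cap\frg_{-1}$ is generated by $f_{\theta_{\mathfrak k}}$ under $\mathfrak k\cap\frg_0$. The conditions involving $t$ then reduce to $\phi\circ(f_{\theta_{\mathfrak k}}\otimes t)=0$. Moreover
$$(\mu_i,\theta_{\mathfrak k})\le(\lambda_i,\theta)\le\ell<(\nu,\theta_{\mathfrak k}),$$
so each $\mu_i$ has level at most $\nu(\theta_{\mathfrak k}^\vee)$ for $\mathfrak k$. By Section \ref{explicit}, this factor contributes the dual conformal blocks for $\mathfrak k$ at level $\nu(\theta_{\mathfrak k}^\vee)$, with $\nu^*$ at $\infty$. \qed

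\section{Tables}

The first table lists data for Theorems \ref{main} and \ref{vertex}. Only the rows with $s=1$ are covered by \eqref{old}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(a,b)$ & $\vl$ & $\ell$ & $s$ & $k$ & $\deg v_{k,s}$ & $\rk\bA$ & $\rk\bV$ & $\rk\bW$\\ \hline
$(2,4)$ & $\omega_1^8$ & 3 & 1 & 1 & 2 & 14 & 13 & 1\\ \hline
$(2,4)$ & $\omega_1^8$ & 2 & 2 & 0 & 4 & 14 & 8 & 6\\ \hline
$(2,4)$ & $\omega_1^8$ & 1 & 3 & $-1$ & 12 & 14 & 1 & 13\\ \hline
$(3,3)$ & $\omega_1^9$ & 2 & 1 & 2 & 3 & 42 & 21 & 21\\ \hline
$(3,3)$ & $\omega_1^9$ & 1 & 2 & 1 & 9 & 42 & 1 & 41\\ \hline
\end{tabular}
\end{center}

The second table illustrates Theorem \ref{theta} for $n=4$ and $\ell=1$, with representations denoted by their dimensions. Here $\bV_{\sL_2,\omega_1^4,1}=\mo_{\pone}(1)$. The last column agrees with the degree formula of \cite{Fakh}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
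\hline
$\frg$ & $\vl$ & $\rk\bA$ & $\rk\bV$ & $\dim K$ & $\deg\bV$\\ \hline
$G_2$ & $(7,7,7,7)$ & 4 & 2 & 2 & 2\\ \hline
$F_4$ & $(26,26,26,26)$ & 5 & 2 & 3 & 3\\ \hline
$E_6$ & $(27,27,27^*,27^*)$ & 3 & 1 & 2 & 2\\ \hline
$E_7$ & $(56,56,56,56)$ & 4 & 1 & 3 & 3\\ \hline
\end{tabular}
\end{center}

For Theorem \ref{levi}, take $\mathfrak{sp}_4$ and $\vl=(2\omega_2,\omega_1^6)$, which has theta level $3$. Let $P$ be the Siegel parabolic, with $w_1=s_2$ and $w_i=1$ for $i>1$. The theorem applies at $\ell=2$. There $\rk\bA=21$ and $\rk\bV=12$, and the complement is dual to the $9$-dimensional space of $\sL_2$ conformal blocks of level $6$ with weights $(4\omega_1,\omega_1^6,6\omega_1)$.

\end{document}
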